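\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Qb{\overline{\mathbb Q}}
\def\O{\mathcal O}
\def\I{\mathcal I}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[The center-focus problem with a linear term]{The center-focus problem for the equation
$\frac{dy}{dx}=\sum_{i=1}^N a_i(x)y^i$\\ with a non-zero linear term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe, in all degrees, the centers of the polynomial equation $y'=\sum_{i=1}^N a_i(x)y^i$ in which $a_1$ has the largest degree. For every $a_1$, and every interval outside a discrete set, an equation with a center satisfies the composition condition, is separable, or is of Bernoulli type. An explicit number of center conditions suffices. For algebraic coefficients and end points, provided that $a_1$ does not vanish at both ends, the composition condition is necessary and sufficient, and the first $N$ conditions decide.
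\end{abstract}

\maketitle
\tableofcontents

\section{The center-focus problem}

Consider the scalar differential equation
\begin{equation}
\label{ode}
\frac{dy}{dx}=\sum_{i=1}^N a_i(x)\,y^i,\qquad a_i\in\C[x],\quad N\ge 2,
\end{equation}
on a segment $[x_0,x_1]\subset\C$, $x_0\ne x_1$. For small solutions, the first return map $y(x_0)\mapsto y(x_1)$ is a convergent series
$$
\varphi(y)=c_0\,y+\sum_{k\ge1}c_k\,y^{k+1}.
$$

\begin{definition}
The equation (\ref{ode}) has a center on $[x_0,x_1]$ if $\varphi=id$, that is, if $c_0=1$ and $c_k=0$ for all $k\ge1$.
\end{definition}

We write $A_i$ for a primitive of $a_i$, and put $A=A_1$, $n=\deg A$. Then $c_0=e^{A(x_1)-A(x_0)}$. Let $\mathcal A_{n,N}$ be the set of equations (\ref{ode}) with
$$
\deg a_1=n-1\ge1,\qquad \deg a_i\le n-1 \quad (2\le i\le N).
$$
It is Zariski open in the space of all equations (\ref{ode}) with coefficients of degree at most $n-1$. The problem, formulated for (\ref{ode}) by Gavrilov \cite{gav} after Lins Neto, is to describe the center set. It has a quantitative side as well.
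\begin{center}
\emph{Which equations have a center, and how many of the $c_k$ decide it?}
\end{center}

Each of the following three conditions implies a center.
\begin{description}
\item[(U)] \emph{The composition condition.} There is a polynomial $W$ with $W(x_0)=W(x_1)$ such that $A_i\in\C[W]$ for all $i$.
\item[(S)] \emph{Separable equations.} $c_0=1$, and every $a_i$ is a constant multiple of $a_1$.
\item[(B)] \emph{Bernoulli equations.} $c_0=1$, the equation is $y'=a_1y+a_{k+1}y^{k+1}$ for some $k\ge1$, and $\int_{x_0}^{x_1}e^{kA}a_{k+1}\,dx=0$.
\end{description}

Most earlier work concerns the Abel equation, $a_1=0$ and $N=3$. The composition condition goes back to Alwash and Lloyd \cite{al}, and Brudnyi \cite{brud} identified the centers satisfying it with the \emph{universal} centers. The Composition Conjecture asserted that there are no others. It holds for parametric centers \cite{pak17}, and up to small exceptional sets in the situations studied in \cite{bry,bpy}. Gavrilov \cite{gav} proved that universal centers form irreducible components of the center set. The conjecture itself is false, as shown by Gin\'e, Grau and Santallusia \cite{ggs}. We know of no earlier description of all centers which is valid for all $n$ and $N$.

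When $a_1\ne0$, the $c_k$ are iterated integrals of the forms $e^{kA}a_{k+1}dx$. They are no longer polynomials in the coefficients of the equation, and the center set is only analytic. We show that this transcendence makes the problem solvable, because the integrals are too independent to cancel.

The paper is organized as follows. In section \ref{section2} we put the equations of $\mathcal A_{n,N}$ in a normal form. In section \ref{section3} we reduce the vanishing of an exponential integral with algebraic data to a moment problem.

The main results are in section \ref{section4}. In section \ref{section41} we prove that, for every $a_1$ and every interval outside a discrete set, the list (U), (S), (B) is complete in $\mathcal A_{n,N}$. Moreover, $c_0,\dots,c_{4nN^2}$ decide whether there is a center (Theorem \ref{main1}). In section \ref{section42} we treat equations of $\mathcal A_{n,N}$ and end points defined over $\Qb$. If $a_1$ does not vanish at both ends, then \emph{every} center is universal, and $c_0,\dots,c_{N-1}$ decide, whatever the degree $n$ (Theorem \ref{main2}). Without the restriction on the degrees, the same holds up to a formal substitution (Theorem \ref{formal}). Section \ref{section43} shows that the hypotheses of Theorem \ref{main2} are needed, and section \ref{section44} treats trigonometric coefficients.

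The method uses $a_1\ne0$ in an essential way, and says nothing about the case $a_1=0$. We also do not know whether a center outside the list can occur on one of the exceptional intervals of Theorem \ref{main1}.

\section{The first return map and a normal form}
\label{section2}

The substitution $y=e^{A}u$ transforms (\ref{ode}) to
\begin{equation}
\label{uode}
du=\sum_{k\ge1}e^{kA}a_{k+1}\,u^{k+1}\,dx .
\end{equation}
Given a polynomial $W$, we call a one-form a \emph{$W$-form} if it equals $d(P\circ W)$ for some polynomial $P$.

Under (U) all the $a_i\,dx$ are $W$-forms, so the equation is a pull back under $w=W(x)$. The Taylor coefficients of the solution with respect to the initial value are then entire functions of $w$, and there is a center. The next lemma refines this remark. It holds also when the right hand side of (\ref{ode}) is a formal series in $y$.

\begin{lemma}
\label{first}
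Suppose that $A(x_0)=0$, $W(x_0)=W(x_1)$, and that $a_1dx,\dots,a_kdx$ are $W$-forms. Then $c_0=1$, $c_1=\dots=c_{k-1}=0$, and
$$
c_k=\int_{x_0}^{x_1}e^{kA}a_{k+1}\,dx .
$$
\end{lemma}

\begin{proof}
We have $A(x_1)=0$, so (\ref{ode}) and (\ref{uode}) have the same return map. The equation truncated after $a_ky^k$ satisfies (U) and has a center. Restoring the other terms of (\ref{uode}) changes the return map by $u^{k+1}\int e^{kA}a_{k+1}dx+O(u^{k+2})$.
\end{proof}

For a Bernoulli equation, $z=y^{-k}$ satisfies $z'=-ka_1z-ka_{k+1}$. When $c_0=1$, the return map in the variable $z$ is a translation by a non-zero multiple of $\int e^{kA}a_{k+1}dx$. Hence this equation has a center if and only if $c_0=1$ and $c_k=0$, which is condition (B).

Assume now that the equation belongs to $\mathcal A_{n,N}$. For $i\ge2$ write
$$
a_i=\kappa_ia_1+r_i,\qquad \kappa_i\in\C,\quad \deg r_i\le n-2,
$$
and put $v(y)=y+\sum_{i\ge2}\kappa_iy^i$, $r(x,y)=\sum_{i\ge2}r_i(x)y^i$. The equation reads $y'=a_1v+r$. Let $h(y)=y+O(y^2)$ be the solution of $v\,h'=h$, and define polynomials $b_k$ by
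\begin{equation}
\label{bk}
\frac{r(x,y)}{v(y)}=\sum_{k\ge1}b_k(x)\,h(y)^k .
\end{equation}
In the coordinate $h$ we obtain the \emph{normal form}
\begin{equation}
\label{normal}
\frac{dh}{dx}=a_1(x)\,h+\sum_{k\ge1}b_k(x)\,h^{k+1},\qquad \deg b_k\le n-2 .
\end{equation}
We shall use three properties of it.
\begin{itemize}
\item Its return map is conjugate to $\varphi$. So the two maps have the same order of contact with the identity.
\item The coefficients of $b_k$ are polynomials over $\mathbb Q$ in the $\kappa_i$ and the coefficients of the $r_i$.
\item The difference $b_k-r_{k+1}$ is a linear combination of $r_2,\dots,r_k$, where $r_i=0$ for $i>N$. So $b_1,\dots,b_{N-1}$ span the same vector space as $r_2,\dots,r_N$.
\end{itemize}
In particular, the equation is separable if and only if all $b_k$ vanish. In that case (\ref{normal}) is linear, which shows that (S) implies a center.

\begin{lemma}
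\label{bernoulli}
Suppose that the equation is not separable, and let $k\le N-1$ be the first index with $b_k\ne0$. Then either $b_l\ne0$ for some $l$ with $k<l\le 2N-2$, or (\ref{ode}) is a Bernoulli equation $y'=a_1y+a_{k+1}y^{k+1}$.
\end{lemma}

\begin{proof}
Apply the operator $v\,\partial_y-k=h\,\partial_h-k$ to (\ref{bk}):
$$
\frac{v\,\partial_yr-v'r-kr}{v}=\sum_{l>k}(l-k)\,b_l\,h^l .
$$
The numerator has degree at most $2N-1$ in $y$. If it is not zero, the left hand side vanishes at $y=0$ to order at most $2N-2$, and the first alternative holds.

Otherwise $r=b_k(x)\,w(y)$, where $w=h^kv$ must be a polynomial. The function $g=h^{-k}=v/w$ is rational, and $g'=-k/w$. Suppose that $g$ has $s$ distinct finite poles, of total order $d$. Then $\deg w=d+s\ge2$. Thus $g$ is finite at infinity, has degree $d$, and takes the value $g(\infty)$ at infinity with multiplicity $d+s-1$. This forces $s=1$.

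Hence $w=y^{k+1}$, $g=y^{-k}+\kappa$ and $v=y+\kappa y^{k+1}$ for a constant $\kappa$. The equation is $y'=a_1y+(\kappa a_1+b_k)y^{k+1}$.
\end{proof}

\section{Exponential integrals and a theorem of Beukers}
\label{section3}

An \emph{$E$-function} is a series $\sum m_j\lambda^j/j!$ with $m_j\in\Qb$ which satisfies a linear differential equation over $\Qb(\lambda)$, and for which the logarithmic height of $(m_0,\dots,m_j)$ is $O(j)$. The study of exponential integrals through $E$-functions goes back to Siegel and Shidlovskii \cite{shid}. We need the following special case of a refinement of their theorem.

\begin{theorem}[Beukers {\cite[Theorem 1.3]{beuk}}]
\label{beukers}
Let $f_1,\dots,f_s$ be $E$-functions satisfying a system $f'=Mf$ with entries of $M$ in $\Qb[\lambda,\lambda^{-1}]$. If $\sum\alpha_if_i(1)=0$ with $\alpha_i\in\Qb$, then there are $p_i\in\Qb[\lambda]$ such that $p_i(1)=\alpha_i$ and $\sum p_if_i\equiv0$.
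\end{theorem}

We consider two situations at once. The second is needed only in section \ref{section44}.
\begin{description}
\item[(P)] $\gamma=[x_0,x_1]$ with $x_0,x_1\in\Qb$, $\Omega=\Qb[x]dx$, and $\O$ is the ring of $R\in\Qb[x]$ with $R(x_0)=R(x_1)$. The function $A\in\O$ is not constant.
\item[(T)] $\gamma$ is the unit circle, $\O=\Qb[x,x^{-1}]$ and $\Omega=\O\,dx$. The function $A\in\O$ has poles at $0$ and at $\infty$.
\end{description}
In both cases, a form $\omega\in\Omega$ with $\int_\gamma\omega=0$ is the differential of an element of $\O$.

\begin{proposition}
\label{linear}
If $\omega\in\Omega$ and $\int_\gamma e^{A}\omega=0$, then $\omega=dR+R\,dA+\omega_0$, where $R\in\O$ and
\begin{equation}
\label{moments}
\int_\gamma A^j\omega_0=0,\qquad j=0,1,2,\dots
\end{equation}
\end{proposition}

\begin{proof}
Put $\nabla_\lambda R=dR+\lambda R\,dA$. For $R\in\O$ we have $\int_\gamma e^{\lambda A}\nabla_\lambda R=0$.

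The quotient of $\Omega[\lambda^{\pm1}]$ by $\nabla_\lambda\O[\lambda^{\pm1}]$ is a finitely generated $\Qb[\lambda^{\pm1}]$-module. Indeed, in case (P) the leading term of $\nabla_\lambda\big((x-x_0)(x-x_1)x^j\big)$ is a non-zero constant times $\lambda x^{j+n+1}dx$. In case (T) both extreme coefficients of $\nabla_\lambda x^j$ are non-zero constants times $\lambda$.

Choose generators $\omega_1=\omega,\omega_2,\dots,\omega_s\in\Omega$ and put
$$
f_i(\lambda)=\int_\gamma e^{\lambda A}\omega_i=\sum_{j\ge0}\frac{\lambda^j}{j!}\int_\gamma A^j\omega_i .
$$
In case (T) we divide these functions by $2\pi\sqrt{-1}$. As $f_i'=\int_\gamma e^{\lambda A}A\omega_i$, they satisfy a system as in Theorem \ref{beukers}. Their coefficients lie in one number field. The conjugates and the common denominators of these coefficients grow at most exponentially, because so does $\operatorname{lcm}(1,\dots,j)$. Hence the $f_i$ are $E$-functions.

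Apply Theorem \ref{beukers} to the relation $f_1(1)=0$. We get $\omega(\lambda)\in\Omega[\lambda]$ such that
$$
\omega(1)=\omega,\qquad \int_\gamma e^{\lambda A}\omega(\lambda)\equiv0 .
$$
Suppose that $\omega(\lambda)$ has positive degree in $\lambda$. Setting $\lambda=0$ gives $\omega(0)=dR$ with $R\in\O$. Replace $\omega(\lambda)$ by $(\omega(\lambda)-\nabla_\lambda R)/\lambda$. The integral still vanishes identically, the degree in $\lambda$ drops, and $\omega(1)$ changes by $-\nabla_1R$.

After finitely many steps we reach a form $\omega_0$ independent of $\lambda$. The identity $\int_\gamma e^{\lambda A}\omega_0\equiv0$ is (\ref{moments}).
\end{proof}

In case (P), the system (\ref{moments}) is the polynomial moment problem. Call a polynomial $W$ an \emph{admissible factor} of $A$ if $A\in\C[W]$ and $W(x_0)=W(x_1)$.

\begin{theorem}[Pakovich and Muzychuk {\cite[Theorem 1.1]{pm}}]
\label{pm}
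A polynomial form $\omega_0$ satisfies (\ref{moments}) on $[x_0,x_1]$ if and only if it is a sum of $W_j$-forms, where the $W_j$ are admissible factors of $A$.
\end{theorem}

We borrow the following term from \cite{bry}.

\begin{definition}
The polynomial $A$ is definite on $[x_0,x_1]$ if it has no admissible factor, or has one, $W$, such that every admissible factor belongs to $\C[W]$. We call $W$ the basic factor.
\end{definition}

We shall use the L\"uroth theorem in this form: a subfield of $\C(x)$ which contains $\C$ and a non-constant polynomial is generated by a polynomial $W$, and the polynomials in it belong to $\C[W]$. The next lemma is known, see \cite{chri,pm} and the references there.

\begin{lemma}
\label{definite}
If $a_1(x_0)\ne0$, or $a_1(x_1)\ne0$, or $n$ is a prime power, then $A$ is definite on $[x_0,x_1]$.
\end{lemma}

\begin{proof}
We may assume $A(x_0)=A(x_1)$. Let $a_1(x_0)\ne0$, and let $\xi(t)$ be the analytic germ at $x_1$ with $\xi(x_1)=x_0$ and $A\circ\xi=A$. If $A=\tilde A\circ W$ with $W$ admissible, then $\tilde A$ is injective near $W(x_0)$, so $W\circ\xi=W$. A polynomial generator of the field $\{f\in\C(x):f\circ\xi=f\}$ is therefore a basic factor. The case $a_1(x_1)\neq0$ is symmetric.

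The monodromy group of $A$ contains an $n$-cycle. So, when $n$ is a prime power, the fields between $\C(A)$ and $\C(x)$ form a chain.
\end{proof}

For a given $A$, therefore, only finitely many intervals are not definite. Applying Proposition \ref{linear} to $kA$, and then Theorem \ref{pm}, we obtain

\begin{corollary}
\label{cor}
In case (P), let $A$ be definite with basic factor $W$, and let $k\ge1$. If $\omega\in\Omega$ and $\int_\gamma e^{kA}\omega=0$, then $\omega-dR-kR\,dA$ is a $W$-form for some $R\in\O$.
\end{corollary}

\section{The center set}
\label{section4}

\subsection{Equations with complex coefficients}
\label{section41}

Fix a polynomial $A$ of degree $n\ge2$. The intervals with $c_0=1$ form the curve
$$
\mathcal X=\{(x_0,x_1)\in\C^2:\ x_0\ne x_1,\ A(x_1)-A(x_0)\in2\pi\sqrt{-1}\,\Z\}.
$$
On other intervals there is no center.

\begin{theorem}
\label{main1}
For every $A$ and $N$ there is a set $\Sigma\subset\mathcal X$, without accumulation points in $\C^2$, with the following property. Let $(x_0,x_1)\in\mathcal X\setminus\Sigma$, let $a_1=A'$, and let $a_2,\dots,a_N$ be arbitrary complex polynomials of degree at most $n-1$. Then the following are equivalent.
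\begin{enumerate}
\item The equation (\ref{ode}) has a center on $[x_0,x_1]$.
\item $c_k=0$ for $1\le k\le K$, where $K=4nN^2$.
\item One of the conditions (U), (S), (B) holds.
\end{enumerate}
\end{theorem}

The set $\Sigma$ does not depend on $a_2,\dots,a_N$. A polynomial has finitely many right composition factors up to affine maps, so we deduce

\begin{corollary}
For $(x_0,x_1)\in\mathcal X\setminus\Sigma$, the center set in the space of $(a_2,\dots,a_N)$ is a finite union of the linear subspaces given by (U), (S) and (B). Off this set, $y=0$ is a fixed point of $\varphi$ of multiplicity at most $4nN^2+1$.
\end{corollary}

We already know that (3) implies (1), and (1) implies (2). The remaining implication is a dimension count. As the interval moves, the iterated integrals move in a Zariski dense way in a nilpotent group. For an equation outside the list, (2) imposes more conditions on these integrals than the equation has parameters.

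Let $C$ be an irreducible component, other than the diagonal, of a curve
$$
A(x_1)-A(x_0)=\delta,\qquad \delta\in2\pi\sqrt{-1}\,\Z .
$$
Only finitely many such components meet a given compact set, so it is enough to construct $\Sigma$ on $C$. Let $\tilde C$ be the normalization of $C$. We regard $x_0,x_1$ as functions on $\tilde C$. At each point at infinity they have poles of the same order. On $\tilde C$ put
$$
E=e^{A(x_0)}=e^{A(x_1)},\qquad dA=dA(x_0)=dA(x_1),
$$
and let $V$ be the vector space of one-forms
$$
p(x_0)\,dx_0+q(x_1)\,dx_1,\qquad \deg p,\ \deg q\le n-2 .
$$

\begin{lemma}
\label{invariant}
Suppose that $b_k(x_0)dx_0=b_k(x_1)dx_1$ on $\tilde C$ for all $k\le N-1$. Then the equation satisfies (S) or (U) at every point of $C\cap\mathcal X$.
\end{lemma}

\begin{proof}
If all these $b_k$ vanish, we have (S). Otherwise let $B$ be a primitive of a non-zero $b_k$, $k\le N-1$. Then $1\le\deg B<n$, and $B(x_1)-B(x_0)$ is a constant $c$ on $\tilde C$.

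The maps $x_0,x_1:\tilde C\to\C$ have the same degree $d$. Let $\Tr B(t)$ be the sum of the values of $B$ at the roots of $A(x)=t$. This is a constant, as $\deg B<n$. Summing $B(x_1)-B(x_0)$ over a generic fiber $A(x_0)=t$ of $\tilde C$, we get
$$
nd\,c=d\,\big(\Tr B(t+\delta)-\Tr B(t)\big)=0 .
$$
So $B(x_0)=B(x_1)$. In the same way, the sum of $A(x_1)-A(x_0)$ over a generic fiber of $B(x_0)=B(x_1)$ is zero, so $\delta=0$.

Since $b_1,\dots,b_{N-1}$ span the $r_i$, we have $A_i(x_0)=A_i(x_1)$ on $C$ for all $i$. A polynomial generator $W$ of $\C(A_1,\dots,A_N)$ then satisfies $W(x_0)=W(x_1)$ on $C$, which gives (U).
\end{proof}

The function $E$ is transcendental over $\C(C)$. Let $F=\C(C)(E)$.

\begin{lemma}
\label{nonexact}
If $\eta_1,\dots,\eta_K\in V$ and $\sum_kE^k\eta_k=df$ with $f\in F$, then all $\eta_k$ are zero.
\end{lemma}

\begin{proof}
Expand $f$ as a formal Laurent series $\sum R_kE^k$ with $R_k\in\C(C)$. Then $\eta_k=dR_k+kR_k\,dA$. The function $R_k$ has no pole on $\tilde C$, since $dR_k$ would have a pole of higher order than the other terms.

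Take a point at infinity, where $x_0$ has a pole of order $s$. There $dA$ has a pole of order $ns+1$, while $\eta_k$ has a pole of order at most $(n-1)s+1$. This is possible only if $R_k$ vanishes at that point. Hence $R_k=0$ and $\eta_k=0$.
\end{proof}

For $1\le k\le K$ let $V_k^*$ be a copy of the dual of $V$, placed in weight $k$. Let $\mathfrak f$ be the free Lie algebra on $\bigoplus V_k^*$, modulo the elements of weight greater than $K$. Let $\Pi=\exp\mathfrak f$ be the corresponding unipotent algebraic group.

Choose a basis of $V$. The dual bases of the $V_k^*$ form an alphabet. If the letter $X\in V_k^*$ is dual to the basis element $\eta$, put $\omega_X=E^k\eta$.

Fix a point $P\in\tilde C$ and a small disc $\Delta$ around it. For each word $w$ define the iterated integral $I_w$ on $\Delta$ by
$$
I_\emptyset=1,\qquad dI_{wX}=I_w\,\omega_X,\qquad I_{wX}(P)=0 .
$$
The series $\I=\sum I_w\,w$ satisfies $d\I=\I\sum_X\omega_XX$. After truncation it defines a holomorphic map $\I:\Delta\to\Pi$, see \cite{chen}.

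\begin{lemma}
\label{dense}
The image of $\I$ is Zariski dense in $\Pi$.
\end{lemma}

\begin{proof}
By the shuffle relations, a non-zero regular function on $\Pi$, evaluated at $\I$, is a non-trivial linear combination of the $I_w$. So it is enough to show that the $I_w$ are linearly independent over $F$. This follows from Lemma \ref{nonexact} by a standard argument \cite{ddms}, which we recall.

Order the words by length, and then lexicographically. Suppose there is a non-trivial relation $\sum f_wI_w=0$ with $f_w\in F$. Choose one whose largest word $w_0$ is as small as possible, and normalize $f_{w_0}=1$. Clearly $w_0\ne\emptyset$. The derivative of the relation involves only smaller words, so it is trivial:
$$
df_w+\sum_Xf_{wX}\,\omega_X=0\qquad\text{for all } w .
$$
Thus $f_w$ is constant for all words of the same length as $w_0$. Now take for $w$ the word $w_0$ without its last letter. Then $df_w$ is a non-trivial linear combination of the $\omega_X$ with constant coefficients, contrary to Lemma \ref{nonexact}.
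\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The parameter $a=(a_2,\dots,a_N)$ runs through $\C^D$, where $D=(N-1)n$.

We first express condition (2) in terms of $\I$. The substitution $h=e^Au$ transforms (\ref{normal}) to
\begin{equation}
\label{unormal}
du=\sum_{k\ge1}e^{kA}b_k\,u^{k+1}\,dx .
\end{equation}
On an interval in $C$, its return map is conjugate to $\varphi$. Let the derivations $e_k=u^{k+1}\frac{d}{du}$ act on $\C[u]/(u^{K+2})$. They satisfy $[e_l,e_m]=(m-l)e_{l+m}$, and $e_k=0$ for $k>K$.

To the transport map $\phi$ of (\ref{unormal}) from $p$ to $x$ we attach the operator $U_{p,x}:f\mapsto f\circ\phi$. These operators satisfy
$$
U_{p,q}\,U_{q,x}=U_{p,x},\qquad dU_{p,x}=U_{p,x}\sum_ke^{kA}b_k\,dx\;e_k .
$$
For $\nu=0,1$, define a homomorphism $\rho_\nu$ from $\mathfrak f$ to the Lie algebra spanned by the $e_k$ by
$$
\rho_\nu(X)=X\big(b_k(x_\nu)dx_\nu\big)\,e_k,\qquad X\in V_k^* .
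$$
We use the same symbol for the induced homomorphism of groups. The operators $\rho_\nu(\I)$ and $U_{x_\nu(P),x_\nu}$ solve the same differential equation on $\Delta$, and both are the identity at $P$. So they coincide.

Put $U_*=U_{x_0(P),x_1(P)}$. Then $U_{x_0,x_1}=\rho_0(\I)^{-1}U_*\,\rho_1(\I)$. Condition (2) at a point of $\Delta$ therefore says that $\I$ belongs to
$$
Z_a=\{g\in\Pi:\ \rho_0(g)=U_*\,\rho_1(g)\}.
$$
Here $\rho_0$, $\rho_1$ and $U_*$ depend polynomially on $a$. If $Z_a$ is not empty, it is a coset of the subgroup $\{\rho_0=\rho_1\}=\exp\ker(\rho_0-\rho_1)$. Its codimension is then the rank of the linear map $\rho_0-\rho_1$ on $\mathfrak f$.

Let $\mathcal B\subset\C^D$ be the set of $a$ for which the equation is not of Bernoulli form and the hypothesis of Lemma \ref{invariant} fails. It is the complement of a finite union of linear subspaces. We claim that
\begin{equation}
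\label{rank}
\operatorname{rank}(\rho_0-\rho_1)\ge D+1\qquad\text{for all }a\in\mathcal B .
\end{equation}

Choose $k\le N-1$ with $b_k(x_0)dx_0\ne b_k(x_1)dx_1$. There is an index $l\ne k$, $l\le2N-2$, with $b_l\ne0$. This is clear if $b_k$ is not the first non-zero coefficient, and otherwise it follows from Lemma \ref{bernoulli}. For generic $X\in V_k^*$ and $Y\in V_l^*$ we have
$$
\rho_\nu(X)=p_\nu e_k,\quad \rho_\nu(Y)=q_\nu e_l,\qquad p_0p_1q_0q_1\ne0,\quad p_0\ne p_1 .
$$
Consequently
$$
(\rho_0-\rho_1)(\ad_Y^sX)=(p_0q_0^s-p_1q_1^s)\prod_{i=0}^{s-1}\big(k+(i-1)l\big)\;e_{k+sl}.
$$
The product is not zero, because $k\ne l$. The number $p_0q_0^s-p_1q_1^s$ is not zero for $s=0$. It cannot vanish for two consecutive values of $s$, since this would give $q_0=q_1$ and $p_0=p_1$. So it is non-zero for at least $D+1$ values of $s$ in $[0,2D]$. For these values
$$
k+sl\le N-1+4n(N-1)^2\le K .
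$$
The corresponding $e_{k+sl}$ are linearly independent, which proves (\ref{rank}).

By (\ref{rank}), the variety $\{(a,g):a\in\mathcal B,\ g\in Z_a\}$ has dimension less than $\dim\Pi$. Its projection to $\Pi$ lies in the zero set of a non-zero regular function $\Theta$. By Lemma \ref{dense}, the holomorphic function $\Theta\circ\I$ is not identically zero on $\Delta$.

Let $\tilde\Sigma$ be the set of points of $\tilde C$ at which (2) holds for some $a\in\mathcal B$. We have shown that $P$ is not an accumulation point of $\tilde\Sigma$, and $P$ was arbitrary. The map $\tilde C\to\C^2$ is proper, so the image of $\tilde\Sigma$ has no accumulation point either. We include in $\Sigma$ the points of this image which lie in $\mathcal X$.

At any other point of $C\cap\mathcal X$, condition (2) implies $a\notin\mathcal B$. Then either Lemma \ref{invariant} gives (S) or (U), or the equation is $y'=a_1y+a_{k+1}y^{k+1}$ with $c_k=0$, which is (B).
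\end{proof}

\subsection{Equations with algebraic coefficients}
\label{section42}

Over $\Qb$ the hypothesis on the interval becomes explicit, and the Composition Conjecture holds in its original form.

\begin{theorem}
\label{main2}
Consider an equation in $\mathcal A_{n,N}$ whose coefficients, and the end points $x_0,x_1$, are algebraic numbers. Suppose that $A$ is definite on $[x_0,x_1]$. This is the case if $a_1$ does not vanish at both end points, or if $n$ is a prime power. Then the following are equivalent.
\begin{enumerate}
\item The equation has a center on $[x_0,x_1]$.
\item $c_0=1$ and $c_1=\dots=c_{N-1}=0$.
\item The composition condition (U) holds.
\end{enumerate}
\end{theorem}

For example, for such an equation $y'=a_1y+a_2y^2+a_3y^3$ the zero solution is a center, or has multiplicity at most three, however large the degrees are.

\begin{proof}
It remains to show that (2) implies (3). Normalize $A(x_0)=0$. The number $A(x_1)$ is algebraic and $e^{A(x_1)}=1$, so $A(x_1)=0$ by the Hermite--Lindemann theorem. Thus $A$ has a basic factor $W$, and we are in case (P). The normal form (\ref{normal}) has algebraic coefficients, and its return map is $h+O(h^{N+1})$.

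We show by induction that $b_k\,dx$ is a $W$-form for $k\le N-1$. Suppose that this holds for all smaller indices. Lemma \ref{first}, applied to (\ref{normal}), gives $\int e^{kA}b_k\,dx=0$. By Corollary \ref{cor} there is a polynomial $R$ such that
\begin{equation}
\label{wform}
b_k\,dx-dR-kR\,dA
\end{equation}
is a $W$-form. This property is unchanged if we subtract from $R$ a polynomial in $W$. We may therefore assume that either $R=0$, or $\deg R$ is not divisible by $\deg W$.

In the second case, as $\deg b_k\le n-2$, a primitive of (\ref{wform}) has degree $n+\deg R$. This is not divisible by $\deg W$, a contradiction. So $R=0$, and $b_k\,dx$ is a $W$-form.

Since $b_1,\dots,b_{N-1}$ span the $r_i$, all the $a_i\,dx$ are $W$-forms.
\end{proof}

If the degrees of $a_2,a_3,\dots$ are not restricted, the term $dR+kR\,dA$ need not vanish. It can be removed by a change of variable.

\begin{theorem}
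\label{formal}
Let $a_1\ne0,a_2,\dots,a_N\in\Qb[x]$ have arbitrary degrees, let $x_0,x_1\in\Qb$, and let $A$ be definite on $[x_0,x_1]$. Then (\ref{ode}) has a center if and only if a formal substitution
$$
y\mapsto y+\sum_{k\ge1}R_k(x)\,y^{k+1},\qquad R_k\in\Qb[x],\quad R_k(x_0)=R_k(x_1),
$$
transforms it to a formal equation satisfying (U).
\end{theorem}

\begin{proof}
Such a substitution replaces the return map by a conjugate, so the condition is sufficient.

Suppose that there is a center. As before we may assume $A(x_0)=A(x_1)=0$, and we let $W$ be the basic factor. Suppose that $a_1dx,\dots,a_kdx$ are already $W$-forms. By Lemma \ref{first} and Corollary \ref{cor}, there is $R\in\O$ such that $a_{k+1}dx-dR-kR\,dA$ is a $W$-form.

The substitution $y\mapsto y-Ry^{k+1}$ preserves $a_1,\dots,a_k$ and replaces $a_{k+1}dx$ by this $W$-form. The new formal equation again has coefficients in $\Qb[x]$, and its return map is the identity. The composition of these substitutions converges in the $y$-adic topology, and its coefficients lie in the ring $\O$.
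\end{proof}

\subsection{An example: Bernoulli equations}
\label{section43}

The equation $y'=a_1y+a_2y^2$, with $A(x_0)=A(x_1)$, has a center exactly when $\int e^Aa_2\,dx=0$. It shows that none of the three hypotheses of Theorem \ref{main2} can be dropped.

\emph{Algebraic coefficients.} Let $A$ be indecomposable of degree $n\ge3$. The polynomials $a_2$ of degree at most $n-1$ which give a center form a space of dimension at least $n-1\ge2$. Only the multiples of $a_1$ satisfy (U).

\emph{Definiteness.} We use the counterexample of Pakovich \cite{pak02} for the moment problem. Let $T_j$ be the Chebyshev polynomials, and take
$$
A=T_6,\qquad A_2=T_2+T_3,\qquad [x_0,x_1]=[-\sqrt3/2,\sqrt3/2].
$$
Both $T_2$ and $T_3$ are admissible factors of $A$, so there is a center. But $A$ and $A_2$ have no common right factor of degree greater than one.

\emph{The degrees.} Take $A=x^2$ on $[-1,1]$, $R=x^3-x$ and $a_2=R'+a_1R=2x^4+x^2-1$. There is a center, while (U) would require $a_2$ to be odd. This center is of the kind described by Theorem \ref{formal}.

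\subsection{An example: trigonometric coefficients}
\label{section44}

Consider the periodic equation
\begin{equation}
\label{trig}
\frac{dy}{d\theta}=\sum_{i\ge1}a_i(\theta)\,y^i,\qquad 0\le\theta\le2\pi ,
\end{equation}
where the $a_i$ are real trigonometric polynomials with algebraic coefficients. The series may be infinite, provided it converges for small $y$. A center requires that $a_1$ have mean value zero.

Suppose that this is so, and that $a_1$ has degree $n\ge1$. Its primitive $A$, with $A(0)=0$, is a rational function of degree $2n$ in $x=e^{\sqrt{-1}\,\theta}$. We are in case (T).

\begin{theorem}
\label{periodic}
Suppose that the monodromy group of $A$ is doubly transitive, as happens when $A$ has $2n$ distinct finite critical values.
\begin{enumerate}
\item The equation (\ref{trig}) has a center if and only if a formal substitution $y\mapsto y+\sum R_k(\theta)y^{k+1}$, with trigonometric polynomials $R_k$, transforms it to $y'=a_1y$.
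\item Suppose that $a_i=0$ for $i>N$ and $\deg a_i\le n$ for all $i$. Then (\ref{trig}) has a center if and only if it is separable, and the conditions $c_1=\dots=c_{N-1}=0$ suffice.
\end{enumerate}
\end{theorem}

\begin{proof}
We first solve (\ref{moments}) by a known monodromy argument, cf.\ \cite{ppz}. The condition with $j=0$ gives $\omega_0=dB$ with $B\in\O$. Integrating by parts, we get $\int_\gamma B\,dA/(A-t)=0$ for large $t$. By the residue theorem, the sum of the values of $B$ at the $n$ roots of $A(x)=t$ inside $\gamma$ is a polynomial in $t$.

Subtracting two analytic continuations of this identity, we get a non-trivial relation $\sum m_iB(x_i(t))=0$ with $\sum m_i=0$, where $x_1(t),\dots,x_{2n}(t)$ are all the roots. A doubly transitive group acts irreducibly on the hyperplane $\sum m_i=0$. Hence all the $B(x_i(t))$ are equal, and $B=\tilde B\circ A$ for a polynomial $\tilde B$.

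For $k\ge1$ the equation $S'+kS=\tilde B'$ has a polynomial solution, and then $\omega_0=d(S\circ A)+k(S\circ A)\,dA$. Together with Proposition \ref{linear}, this shows that for $\omega\in\Omega$
\begin{equation}
\label{exact}
\int_\gamma e^{kA}\omega=0\quad\Longrightarrow\quad\omega=dR+kR\,dA\ \text{ for some } R\in\O .
\end{equation}
If $a_2=\dots=a_k=0$, then $c_k=\int e^{kA}a_{k+1}d\theta$. So (\ref{exact}) allows us to remove the non-linear terms one at a time, as in the proof of Theorem \ref{formal}. This proves (1).

For (2), construct the normal form (\ref{normal}) with the $\kappa_i$ chosen so that $r_i$ has no term in $x^n$. Suppose that $b_1=\dots=b_{k-1}=0$ and $c_1=\dots=c_k=0$. By (\ref{exact}), $b_k\,d\theta=dR+kR\,dA$. As $b_k$ has degree at most $n$, the function $R$ is constant. As $b_k$ has no term in $x^n$, we get $R=0$. Hence $b_1=\dots=b_{N-1}=0$, and the equation is separable.
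\end{proof}

Part (1) applies to degenerate singular points in the plane. Take an odd real polynomial vector field with algebraic coefficients, which in polar coordinates reads
$$
\dot\theta=r^{2m}+\dots,\qquad \dot r=a_1(2\theta)\,r^{2m+1}+\dots,
$$
with $a_1$ as in Theorem \ref{periodic}. In the variables $y=r^2$ and $2\theta$ it takes the form (\ref{trig}). Therefore the origin is a center if and only if there is a formal first integral
$$
e^{-A(2\theta)}\Big(r^2+\sum_{k\ge1}R_k(2\theta)\,r^{2k+2}\Big)
$$
with trigonometric polynomials $R_k$. This is an algebraic criterion of Poincar\'e--Lyapunov type. For degenerate singular points with arbitrary real coefficients, the center-focus problem is not algebraically solvable in general \cite{ily}.

\end{document}
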